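\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bB}{\mathfrak{B}}
\newcommand{\bu}{\mathfrak{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\oU}{\overline{U}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\re}{\Delta^{\mathrm{re}}_+}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
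\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Rel}{Rel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On Nichols algebras with affine Cartan braiding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification:} 16T05, 17B37, 17B67.
\emph{Key words and phrases:} Nichols algebras, quantum affine algebras,
roots of unity, defining relations.}

\begin{abstract}
The defining relations of a Nichols algebra of diagonal type are known when
its root system is finite. We study the braidings $q_{ij}=v^{(\alpha_i,\alpha_j)}$
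attached to a root of unity $v$ and an arbitrary affine Cartan matrix, twisted
or not. We give a PBW basis, the Hilbert series and, apart from finitely many
small orders of $v$, a minimal presentation of the Nichols algebra. Besides the
quantum Serre relations and the powers of real root vectors, two infinite
families of relations occur in imaginary degrees. One of them is already needed
for the De Concini--Kac specialization, which is therefore not defined by the
quantum Serre relations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The positive parts of the quantized enveloping algebras and of the small quantum
groups are the basic examples of Nichols algebras. Their role in the
classification of pointed Hopf algebras \cite{AS} led to the following problem,
posed for the finite-dimensional case in \cite[Question 5.9]{A}.

\begin{quote}
Let $V$ be a braided vector space of diagonal type whose matrix consists of roots
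of unity. Find the size and the defining relations of the Nichols algebra $\bB(V)$.
\end{quote}

Angiono \cite{An1} solved it for standard braidings with Cartan matrix of finite
type. For braidings of Cartan type, his theorem says that $\bB(V)$ is defined by
the quantum Serre relations and the powers of root vectors, with some additions
at small orders. He then obtained a presentation for every finite root system
\cite{An2}, and an explicit, essentially minimal one in \cite{An3}.

For infinite root systems at roots of unity much less is known. Heckenberger and
Zheng \cite{HZ} found the multiplicities of the roots $m\alpha_1+2\alpha_2$ in rank
two. In affine type, Beck and Kac \cite{BK} and Damiani \cite{D1,D2} described the
center of the quantum affine algebra at odd roots of unity, and Lentner \cite{Le}
studied Frobenius--Lusztig kernels. Bases and $R$-matrices in type $A_1^{(1)}$,
including specializations, are considered in \cite{LMY}. We know of no earlier
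presentation of the Nichols algebras of affine type at roots of unity.

This paper extends the presentation of \cite{An1} for Cartan type from finite to
affine Cartan matrices. Let $q_{ij}=v^{(\alpha_i,\alpha_j)}$, let $N$ be the order
of $q=v^2$, and let $\delta$ be the minimal positive imaginary root. Our results
are the following.

\begin{itemize}
\item We give a PBW basis and the Hilbert series of $\bB(V)$ (Theorem
\ref{thm:pbw}). The multiplicity of $n\delta$ is the rank of an explicit matrix
$B(n)$. This step is close to \cite{BK,D1,D2}, where the relevant central elements
appear, but it needs no hypothesis of parity or coprimality on $N$.

\medbreak
\item We find a \emph{minimal} set of defining relations of $\bB(V)$ (Theorem
\ref{thm:main}). It consists of the quantum Serre relations, the powers of the real
root vectors, the combinations of imaginary root vectors $h_{i,n}$ given by
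$\ker B(n)$, and one commutator $[h_{p,1},h_{p,n-1}]$ for each multiple $n$ of an
integer $N^*$. In the untwisted types $N^*=N$, and the theorem applies whenever
$N\ge7$; in the simply laced types other than $A_1^{(1)}$, $A_2^{(1)}$ it applies
whenever $N\ge 3$.

\medbreak
\item We show that the quantum Serre relations and those commutators form a minimal
presentation of the positive part of the De Concini--Kac specialization (Theorem
\ref{thm:D}). This corrects the statement in \cite[Remark 1.9]{BK} that the Serre
relations suffice; see Remark \ref{rem:BK}.
\end{itemize}

The idea of locating relations by comparing Hilbert series under reflections comes
from \cite{H1,An1}. In finite type it leaves no room for further relations. In
affine type it says nothing about the degrees $n\delta$, which we handle by
computing certain central extensions of the quantum loop algebra. These are quantum
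analogues of the extensions of $\mathfrak g\ot R$ by $\Omega^1_R/dR$ \cite{K}: for a
Laurent polynomial ring $R$ of characteristic $\ell$, the space $\Omega^1_R/dR$ has
one class in each degree divisible by $\ell$.

We do not obtain a presentation at the small orders excluded by Definition
\ref{def:adm}. Nor do we treat standard braidings that are not of Cartan type, the
two families in Remark \ref{rem:twist}, or indefinite matrices.

\medbreak
Section \ref{sec:prel} fixes the setting and recalls what we need about quantum
affine algebras. The PBW basis is obtained in Section \ref{sec:pbw}. In Section
\ref{sec:refl} we prove that all further relations of the specialization have
imaginary degree, and in Section \ref{sec:imag} we determine them. The presentation
of $\bB(V)$ is proved in Section \ref{sec:main}.

\medbreak
\textbf{Notation.} The base field $\kk$ is algebraically closed of characteristic
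$0$, and $\N=\{1,2,\dots\}$. The Hilbert series of a graded space $G$ is
$\cH_G=\sum_\gamma \dim G_\gamma\,Y^\gamma$. We write $\bB(V)=T(V)/I(V)$. For a graded
ideal $G\subseteq T^{\ge2}(V)$ we set
\[ \Rel(G)=G/(VG+GV). \]
A family of homogeneous elements generates $G$ if and only if it spans $\Rel(G)$,
and it generates $G$ minimally if and only if it is a basis of $\Rel(G)$.

\section{Affine braidings and quantum affine algebras}\label{sec:prel}

We introduce the braidings in Subsection \ref{ss:braid}. Subsection \ref{ss:generic}
lists known results over a field of rational functions, and in Subsection
\ref{ss:spec} we specialize them.

\subsection{Braidings of affine Cartan type}\label{ss:braid}

Let $A=(a_{ij})_{i,j\in\I}$, $\I=\{0,1,\dots,r\}$, be a Cartan matrix of affine type,
with root lattice $Q$, positive cone $Q_+$, Weyl group $W$ and set of positive real
roots $\re$. We number the vertices as in \cite{D3}. Thus $\alpha_0$ has coefficient
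$1$ in $\delta$, it is the longest simple root in type $A_{2r}^{(2)}$, and the diagram
on $\I_0=\I\setminus\{0\}$ is a tree. Let $(\alpha_i,\alpha_j)=d_ia_{ij}$ be the invariant
form with $\min d_i=1$, and fix $p\in\I_0$ with $d_p=1$.

For $i\in\I_0$ put $e_i=1$ if $A$ is untwisted or of type $A_{2r}^{(2)}$, and $e_i=d_i$
otherwise. Set
\[ e_{ij}=\max(e_i,e_j),\qquad e=\max_i e_i,\qquad \I(n)=\{i\in\I_0: e_i\mid n\}. \]

Let $v\in\kk$ be a root of unity, $q=v^2$ and $N=\ord q$. Let $V$ have basis
$(x_i)_{i\in\I}$ and braiding $c(x_i\ot x_j)=q_{ij}x_j\ot x_i$, where
$q_{ij}=v^{(\alpha_i,\alpha_j)}$. Put $N_\beta=\ord v^{(\beta,\beta)}$ for $\beta\in\re$, and
$N_i=N_{\alpha_i}$. \emph{We always assume that}
\begin{equation}\label{eq:cartan}
N_i>-a_{ij}\qquad (i\ne j),
\end{equation}
which means that $A$ is the Cartan matrix of the braiding. The quantum Serre
elements $\rho_{ij}=(\ad_c x_i)^{1-a_{ij}}x_j$, $i\ne j$, are primitive in $T(V)$.

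\begin{remark}\label{rem:twist}
Twisting rescales the words in $T(V)$ and identifies the defining ideals
\cite[Prop. 3.9]{AS}. By inspection of the diagrams, a braiding of Cartan type with
matrix $A$ and entries roots of unity is twist equivalent to one of ours, with two
exceptions: in types $A_1^{(1)}$ and $D_{r+1}^{(2)}$ the labels of the two end vertices
may differ by a sign. For the first of these at generic parameter, see \cite{Li}.
\end{remark}

\begin{definition}\label{def:adm}
We call $q$ \emph{admissible} if, for all $i\ne j$ and all $k\ne j$ (allowing $k=i$),
\begin{equation}\label{eq:adm}
N_i>1-a_{ij},\qquad N_i>-(1-a_{jk})a_{ij}-a_{ik}.
\end{equation}
\end{definition}

Admissibility implies $N_i\ge3$. The right-hand sides in \eqref{eq:adm} never exceed
$6$, so only finitely many orders are excluded. In the untwisted types, $q$ is
admissible if $N\ge7$. In types $A_r^{(1)}$ ($r\ge3$), $D_r^{(1)}$, $E_r^{(1)}$ the
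condition is $N\ge3$; in type $A_2^{(1)}$ it is $N\ge4$; in type $A_1^{(1)}$ it is $N\ge5$.

For $n\in\Z$ and $i,j\in\I_0$, define Laurent polynomials in $t$ by
\[
B_{ij}(n)=\begin{cases}
e_{ij}\bigl(t^{\,n(\alpha_i,\alpha_j)/e_{ij}}-t^{-n(\alpha_i,\alpha_j)/e_{ij}}\bigr)
 & \text{if } e_{ij}\mid n,\\
0&\text{otherwise,}
\end{cases}
\]
except that in type $A_{2r}^{(2)}$ we put
\[ B_{pp}(n)=(t^{2n}-t^{-2n})\bigl(t^{2n}-(-1)^n+t^{-2n}\bigr). \]
They are symmetric in $i,j$ and odd in $n$. After Subsection \ref{ss:generic} they are
always evaluated at $t=v$. Finally, set
\[
B(n)=\bigl(B_{ij}(n)\bigr)_{i,j\in\I(n)},\qquad
N^*=\begin{cases}\ord(-q)&\text{in type }A_{2r}^{(2)},\\ \lcm(N,e)&\text{otherwise.}\end{cases}
\]

\subsection{Root vectors and Drinfeld generators}\label{ss:generic}

The results quoted here are due to Lusztig \cite{Lu}, to Beck \cite{B1,B2} in the
untwisted types, and to Damiani in the twisted types. We follow \cite{D3}. All objects
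are defined over $\mathbb Q(t)$, so the results hold over $\kk(t)$.

Let $\bU$ be the $\kk(t)$-algebra generated by $E_i$, $F_i$ and the elements $K_\mu$ of a
copy of the group $Q$, subject to
\begin{gather*}
K_\mu E_jK_{-\mu}=t^{(\mu,\alpha_j)}E_j,\qquad K_\mu F_jK_{-\mu}=t^{-(\mu,\alpha_j)}F_j,\\
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{t_i-t_i^{-1}},
\end{gather*}
and to the quantum Serre relations. Here $t_i=t^{d_i}$ and $K_i=K_{\alpha_i}$. The algebra is
$Q$-graded and $C=K_\delta$ is central. Let $\bU^+$, $\bU^-$ be generated by the $E_i$, resp.\
the $F_i$, and let $\bU^{\le0}$ be generated by $\bU^-$ and the $K_\mu$.

Let $\Omega$ be the anti-involution with $\Omega(t)=t^{-1}$, $\Omega(E_i)=F_i$,
$\Omega(K_\mu)=K_{-\mu}$. The extended affine braid group acts by automorphisms $T_w$ that
commute with $\Omega$, where $T_i(K_\mu)=K_{s_i\mu}$, $T_i(E_i)=-F_iK_i$ and
\[
T_i(E_j)=\sum_{s=0}^{-a_{ij}}(-1)^{s-a_{ij}}t_i^{-s}E_i^{(-a_{ij}-s)}E_jE_i^{(s)}\qquad(j\ne i).
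\]
If $w(\alpha_i)>0$, then $T_w(E_i)$ and $T_{w^{-1}}^{-1}(E_i)$ lie in $\bU^+$, and similarly for
$F_i$ and $\bU^-$.

Let $\partial_i,\partial_i'$ be the skew derivations with
$\partial_i(E_j)=\partial'_i(E_j)=\delta_{ij}$ and
\begin{align*}
\partial_i(uu')&=\partial_i(u)u'+t^{(\alpha_i,\deg u)}u\,\partial_i(u'),\\
\partial'_i(uu')&=t^{(\alpha_i,\deg u')}\partial'_i(u)u'+u\,\partial'_i(u').
\end{align*}
Each $\partial_i$ commutes with each $\partial'_j$. For $u\in\bU^+$ we have
\cite[3.1.6, 38.1.6]{Lu}
\begin{gather}
(t_i-t_i^{-1})[u,F_i]=\partial_i'(u)K_i-K_i^{-1}\partial_i(u),\label{eq:comm}\\
T_i(u)\in\bU^+\ \Longrightarrow\ \partial_i(u)=0.\label{eq:Ti}
\end{gather}

For $i\in\I_0$ let $\lambda_i$ be the translation with
$\lambda_i(\alpha_j)=\alpha_j-\delta_{ij}e_i\delta$, $j\in\I_0$. Take the reduced expression
$\lambda:=\lambda_1\cdots\lambda_r=s_{i_1}\cdots s_{i_L}\tau$ of \cite[Notation 1.3]{D3}, where $\tau$ is
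a diagram automorphism, and put $i_{k+L}=\tau(i_k)$ for $k\in\Z$. Every finite segment of
$(i_k)$ is reduced. The real root vectors are
\[
E_{\beta_k}=\begin{cases}T_{i_1}\cdots T_{i_{k-1}}(E_{i_k}),&k\ge1,\\
T_{i_0}^{-1}\cdots T_{i_{k+1}}^{-1}(E_{i_k}),&k\le0,\end{cases}
\]
and $k\mapsto\beta_k=\deg E_{\beta_k}$ is a bijection $\Z\to\re$.

Choose signs $o(i)$, $i\in\I_0$, as in \cite[Definition 4.1]{D3}. The imaginary root vectors
$h_{i,n}\in\bU^+_{n\delta}$, for $n\in\N$ and $i\in\I(n)$, are defined by
\begin{multline*}
\exp\Bigl(\sum_{m>0}h_{i,me_i}\xi^m\Bigr)\\
=1+(t_i-t_i^{-1})\sum_{m>0}o(i)^m
\bigl(E_{me_i\delta-\alpha_i}E_i-t_i^{-2}E_iE_{me_i\delta-\alpha_i}\bigr)\xi^m .
\end{multline*}
They are fixed by $T_\lambda$, and the PBW theorem for $\bU^+$ gives \cite[Remark 2.3]{D3}
\begin{equation}\label{eq:generic}
\cH_{\bU^+}=\prod_{\beta\in\re}(1-Y^\beta)^{-1}\prod_{n\in\N}(1-Y^{n\delta})^{-|\I(n)|}.
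\end{equation}

Put $h_{i,-n}=-\Omega(h_{i,n})$ and, for $m\in\Z$,
\[
X^+_{i,me_i}=o(i)^mT_{\lambda_i}^{-m}(E_i),\qquad
X^-_{i,me_i}=(t_i-t_i^{-1})\,o(i)^mT_{\lambda_i}^{m}(F_i).
\]
Then $\deg X^\pm_{i,a}=a\delta\pm\alpha_i$. Our $h_{i,n}$ and $X^-_{i,a}$ are $t_i-t_i^{-1}$ times the
elements $H_{i,n}$ and $X^-_{i,a}$ of \cite{D3}. Symbols whose second index is not divisible by
$e_i$ are read as $0$. Define $\psi^\pm_{i,m}$ by
\[ \sum_{m\in\Z}\psi^\pm_{i,\pm m}\xi^m=\exp\Bigl(\pm\sum_{n>0}h_{i,\pm n}\xi^n\Bigr). \]
The following relations hold among the Drinfeld generators \cite[\S\S3, 4]{D3}:
\begin{align}
[h_{j,n},X^\pm_{i,a}]&=\pm\tfrac1nB_{ij}(n)\,C^{(n\mp|n|)/2}X^\pm_{i,a+n},\label{eq:hX}\\
[X^+_{i,a},X^-_{j,b}]&=\delta_{ij}\bigl(C^{-b}K_i\psi^+_{i,a+b}-C^{-a}K_i^{-1}\psi^-_{i,a+b}\bigr),
\label{eq:XX}\\
[h_{j,n},h_{i,m}]&=\delta_{n+m,0}\,\tfrac1nB_{ij}(n)\,(C^n-C^{-n}).\label{eq:hh}
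\end{align}
Let $\bU^>$, $\bU^<$, $\bU^0$ be generated by the $X^+_{i,a}$, by the $X^-_{i,a}$, and by the
$h_{i,n}$ and $K_\mu$, respectively. Multiplication $\bU^<\ot\bU^0\ot\bU^>\to\bU$ is bijective, and
the ordered monomials in the $h_{i,n}$, $n\ne0$, multiplied by the $K_\mu$, form a basis of
$\bU^0$ \cite[Proposition 4.3 and \S\S5, 9]{D3}.

\subsection{Specialization}\label{ss:spec}

Let $\cO=\kk[t]_{(t-v)}$. Let $\bU_\cO$ be the $\cO$-subalgebra generated by the $E_i,F_i,K_\mu$,
and define $\bU^\pm_\cO$ in the same way. By \eqref{eq:cartan}, the elements $t_i-t_i^{-1}$ and
$[-a_{ij}]_{t_i}!$ are units of $\cO$. Hence $\bU_\cO=\bU_\cO^-\ot\cO[Q]\ot\bU^+_\cO$, this algebra is
stable under the braid group, and $\bU_\cO\cap\bU^+=\bU_\cO^+$. It therefore contains all the
elements defined above. The De Concini--Kac specialization and its positive part are
\[ U=\bU_\cO/(t-v),\qquad D=\bU^+_\cO/(t-v). \]
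We have $\cH_D=\cH_{\bU^+}$. The braided coproduct of $\bU^+$ preserves $\bU^+_\cO$, so
$x_i\mapsto E_i$ identifies $D$ with a braided Hopf algebra $T(V)/J$, where $J\subseteq I(V)$.
Recall that a homogeneous element of $D$ vanishes in $\bB(V)$ if and only if every product of
operators $\partial'_j$ that sends it to degree zero annihilates it.

Let $\bu$ be the quotient of $U$ obtained by replacing both halves by their Nichols quotients.
It is the Drinfeld double of the bosonization of $\bB(V)$, with the two tori identified, and
$\bu\cong\bu^-\ot\kk[Q]\ot\bB(V)$. The automorphisms $T_i$ descend to $\bu$: up to a rescaling of the
generators they are the Lusztig isomorphisms of \cite[\S6]{H2}. Diagram automorphisms descend
as well.

\begin{lemma}\label{lem:triang}
The $\cO$-algebra $\bU_\cO$ is generated by the $X^\pm_{i,a}$ and the $K_\mu$. With the notation
analogous to the above, multiplication $U^<\ot U^0\ot U^>\to U$ is bijective, and the ordered
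monomials in the $h_{i,n}$, multiplied by the $K_\mu$, form a basis of $U^0$.
\end{lemma}

\begin{proof}
Let $\bU'$ be the $\cO$-subalgebra generated by the $X^\pm_{i,a}$ and the $K_\mu$. It contains
$E_j,F_j$ for $j\in\I_0$. Put $w=\lambda_ps_p$ and $y=T_w(E_p)$. Since
$w(\alpha_p)=\delta-\alpha_p>0$, we have $y\in\bU_\cO^+$ and $T_{\lambda_p}=T_wT_p$. So $X^-_{p,1}$ is a
unit times $K_{\alpha_p-\delta}\,y$, and $y\in\bU'$.

For $j\in\I_0$ the roots $w^{-1}(\alpha_j)$ and $s_jw(\alpha_p)$ are positive. Thus
$T_j(y)=T_{s_jw}(E_p)\in\bU^+$, and $\partial_j(y)=0$ by \eqref{eq:Ti}. These $\partial_j$ then also kill
every element obtained from $y$ by applying operators $\partial'_k$. By \eqref{eq:comm} and
induction, such an element lies in $\bU'$ if all the indices $k$ are in $\I_0$.

As $T_w$ acts on $\bu$, the image of $y$ in $\bB(V)$ is nonzero. Hence there are $j_1,\dots,j_s$
such that $\partial'_{j_2}\cdots\partial'_{j_s}(y)$ is a unit times $E_{j_1}$. This element is not killed by
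$\partial_{j_1}$, so $j_1=0$. Since $\alpha_0$ occurs once in $\deg y$, the other indices are in $\I_0$,
and $E_0\in\bU'$. Applying $\Omega$ to the same statement for $v^{-1}$ gives $F_0\in\bU'$.

By \eqref{eq:hX}--\eqref{eq:hh}, the product map $\bU_\cO^<\ot_\cO\bU^0_\cO\ot_\cO\bU^>_\cO\to\bU_\cO$ is
now surjective, and the stated monomials span $\bU^0_\cO$. The factors are torsion free, hence
flat, so injectivity and independence follow from the case of $\kk(t)$. It remains to reduce
modulo $t-v$.
\end{proof}

\section{PBW bases of Nichols algebras of affine type}\label{sec:pbw}

In this section only \eqref{eq:cartan} is assumed. We exhibit elements of $D$ that vanish in
$\bB(V)$, and then show that they generate the kernel.

\subsection{Some central elements}

For each $n\in\N$ choose a basis of $\ker B(n)$, and a subset $\I'(n)\subseteq\I(n)$ indexing a basis
of the row space of $B(n)$. Let $\cZ$ be the family of elements of $D$ formed by
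\[
E_\beta^{N_\beta}\quad(\beta\in\re),\qquad
\sum_{i\in\I(n)}b_ih_{i,n}\quad(n\in\N,\ (b_i)\text{ in the basis of }\ker B(n)).
\]
The next lemma is proved as in \cite[Lemma 2.2]{BK}, with attention to signs.

\begin{lemma}\label{lem:central}
Each $\zeta\in\cZ$ vanishes in $\bB(V)$ and satisfies $\zeta E_j=\pm E_j\zeta$ for all $j\in\I$.
\end{lemma}

\begin{proof}
If $\zeta=\sum b_ih_{i,n}$, then $\zeta$ is central in $U$ by \eqref{eq:hX} and Lemma \ref{lem:triang}.
By \eqref{eq:comm} it is killed by every $\partial_j'$, so it vanishes in $\bB(V)$.

Write $E_\beta=\Theta(E_i)$, with $\Theta$ a product of automorphisms $T_k^{\pm1}$. Then $N_\beta=N_i$, and
$E_\beta^{N_\beta}=0$ in $\bu$ because $E_i^{N_i}=0$ there. Call an automorphism of $U$ a sign change if
it multiplies each $E_j,F_j,K_j$ by $\pm1$. The formulas for $T_k^{\pm1}$ show that they normalize
the group of sign changes.

For $j\ne i$, the relation $(\ad_cE_i)^{N_i}E_j=0$ reads $E_i^{N_i}E_j=q_{ij}^{N_i}E_jE_i^{N_i}$, where
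$q_{ij}^{N_i}=\pm1$. Also, $E_i^{N_i}$ commutes with every $F_j$ by \eqref{eq:comm}. So there is a sign
change $\sigma$ with $E_i^{N_i}u=\sigma(u)E_i^{N_i}$ for all $u\in U$. Applying $\Theta$ finishes the proof.
\end{proof}

\subsection{The basis and the Hilbert series}

A \emph{PBW monomial} is a finite product
\[ E_{\beta_0}^{n_0}E_{\beta_{-1}}^{n_{-1}}\cdots\,P\,\cdots E_{\beta_2}^{n_2}E_{\beta_1}^{n_1}, \]
where $P$ is a monomial in the commuting elements $h_{i,n}$, $n\in\N$. It is \emph{restricted} if
$n_k<N_{\beta_k}$ for all $k$ and $P$ involves only the $h_{i,n}$ with $i\in\I'(n)$.

\begin{theorem}\label{thm:pbw}
\emph{(a)} The restricted PBW monomials form a basis of $\bB(V)$. Hence
\[
\cH_{\bB(V)}=\prod_{\beta\in\re}\frac{1-Y^{N_\beta\beta}}{1-Y^\beta}\
\prod_{n\in\N}\bigl(1-Y^{n\delta}\bigr)^{-\rk B(n)} .
\]
\emph{(b)} The products of an ordered monomial in $\cZ$ and a restricted PBW monomial form a basis
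of $D$, and $\bB(V)=D/(\cZ)$.
\end{theorem}

\begin{proof}
Let $\cA$ be $U$ or $\bu$. We prove that the PBW monomials, taken restricted if $\cA=\bu$, are
linearly independent in $\cA$. The method is the usual one, cf.\ \cite[\S38.2]{Lu}. The triangular
decomposition of $\cA$ gives the following principle.

\begin{quote}
$(*)$ Let $a_s\in\cA$ be linearly independent, and suppose $\sum a_su_s=0$ or $\sum u_sa_s=0$. If an
automorphism $\Theta$ sends all $a_s$ into $\cA^{\le0}$ and all $u_s$ into $\cA^+$, then every $u_s$ is $0$.
\end{quote}

The allowed powers of each $E_{\beta_k}$ are independent, since those of $E_{i_k}$ are. Apply $(*)$
with $\Theta=T_{i_0}$ to the powers of $E_{\beta_0}$, then with $\Theta=T_{i_{-1}}T_{i_0}$ to the powers of
$E_{\beta_{-1}}$, and so on. This shows that the monomials in the $E_{\beta_k}$, $k\le0$, are independent.
Using $T_{i_1}^{-1}$, $T_{i_2}^{-1}T_{i_1}^{-1},\dots$, the same holds for $k\ge1$.

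Next, $T_\lambda^m=T_{i_1}\cdots T_{i_{mL}}\tau^m=\tau^mT_{i_{1-mL}}\cdots T_{i_0}$. Fix $k$ and let $m$ be large.
If $k\le0$, then $T_\lambda^m(E_{\beta_k})\in\cA^{\le0}$. If $k\ge1$, then $T_\lambda^m(E_{\beta_k})\in\cA^+$ and
$T_\lambda^{-m}(E_{\beta_k})\in\cA^{\le0}$. As $T_\lambda$ fixes every $P$, applying $(*)$ with $T_\lambda^m$ and
then with $T_\lambda^{-m}$ reduces the claim to the independence of the monomials $P$.

For $\cA=U$ this is part of Lemma \ref{lem:triang}. Let $\cA=\bu$ and $i\in\I'(n)$. By \eqref{eq:hh} and the
choice of $\I'(n)$, the commutator with a suitable combination of the $h_{j,-n}$ acts on polynomials in
the allowed variables as $(C^n-C^{-n})\,\partial/\partial h_{i,n}$. So if such a polynomial vanishes in
$\bB(V)$, all its partial derivatives do. As the characteristic is $0$, induction on the degree shows
that it is the zero polynomial.

By \eqref{eq:generic}, the PBW monomials are now a basis of $D$. The $h_{i,n}$, $i\in\I'(n)$, together
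with the combinations of the $h_{i,n}$ in $\cZ$, form a basis of the span of the $h_{i,n}$, $i\in\I(n)$.
Lemma \ref{lem:central} then gives the basis in (b). Hence the restricted monomials span $D/(\cZ)$. This
algebra maps onto $\bB(V)$, where they are independent.
\end{proof}

\section{Reflections of the Serre algebra}\label{sec:refl}

\emph{From now on $q$ is admissible.} We compare $D$ with the braided Hopf algebra
\[ S=T(V)/(\rho_{ij}:i\ne j), \]
which maps onto it. The degrees $\deg\rho_{jk}=(1-a_{jk})\alpha_j+\alpha_k$ are called \emph{Serre degrees}.

\subsection{Symmetry of the Hilbert series}

Say that $\sum_{\gamma\in Q_+} m_\gamma Y^\gamma$ is \emph{$s_i$-invariant} if $m_{s_i\gamma}=m_\gamma$ for all
$\gamma\in Q$, where $m_\gamma=0$ outside $Q_+$. These series form a ring, which contains the inverse of
each of its elements with constant term $1$.

\begin{lemma}\label{lem:sym}
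For each $i\in\I$, the series $(1-Y^{\alpha_i})\cH_S$ and $(1-Y^{\alpha_i})\cH_D$ are $s_i$-invariant.
\end{lemma}

\begin{proof}
In this proof we work over $\cO$, with braiding $t^{(\alpha_j,\alpha_k)}$. Let $S_\cO$ be the $\cO$-algebra
defined by all the quantum Serre relations. Then $S_\cO\ot\kk=S$ and $S_\cO\ot\kk(t)=\bU^+$.

Let $\mathcal P$ be defined by the relations $\rho_{ij}=0$, $j\ne i$, only. Comparing presentations, we see
that $\mathcal P$ is an Ore extension $\bigoplus_{a\ge0}\cK x_i^a$ of the free $\cO$-algebra $\cK$ on the
elements $(\ad_cx_i)^ax_j$, $j\ne i$, $0\le a\le-a_{ij}$. The operator $\partial_i$ kills all Serre elements,
as they are primitive, so it acts on $\mathcal P$. Put
\[
\sK(u)=t^{(\alpha_i,\deg u)}u,\qquad \sE=\ad_cx_i,\qquad \sF=(t_i-t_i^{-1})^{-1}\sK^{-1}\partial_i .
\]
The Leibniz rule gives $\partial_i\sE-t_i^2\sE\partial_i=1-\sK^2$, that is,
$[\sE,\sF]=(\sK-\sK^{-1})/(t_i-t_i^{-1})$. Moreover,
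\[
\sE(uu')=\sE(u)u'+\sK(u)\sE(u'),\qquad \sF(uu')=\sF(u)\sK^{-1}(u')+u\,\sF(u').
\]
So these operators preserve $\cK$ and make $\cK\ot\kk(t)$ an integrable module algebra over
$U_{t_i}(\mathfrak{sl}_2)$.

Let $0\ne u\in\cK$ be homogeneous of weight $-m$, with $\sF u=0$ and $m<N_i$. Then $\sum_a\cO\,\sE^au$ is stable
under all the divided powers $\sE^{(b)},\sF^{(b)}$. Indeed, they act on it as zero if $b>m$, and
$[b]_{t_i}!$ is a unit if $b\le m$. Take $u=x_j$. Since the coproduct of a divided power is an integral
combination of tensor products of divided powers and powers of $\sK$ \cite[3.1.5]{Lu}, the algebra $\cK$
is stable under the divided powers.

The remaining Serre elements $\rho_{jk}$, $j\ne i$, belong to $\cK$. This is clear for $k\ne i$. For $k=i$,
the element $\rho_{ji}$ equals $\pm[\cdots[[x_i,x_j]_c,x_j]_c\cdots,x_j]_c$. They are killed by $\sF$, and the
weight of $\rho_{jk}$ is $(1-a_{jk})a_{ij}+a_{ik}>-N_i$ by \eqref{eq:adm}. Hence the ideal $\cL$ of $\cK$
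generated by all the $\sE^a\rho_{jk}$ is stable under the divided powers too. Also
$S_\cO=\bigoplus_a(\cK/\cL)x_i^a$.

Lusztig's symmetry of an integrable module and its inverse are given, on each weight space, by
$\Z[t^{\pm1}]$-combinations of products of divided powers \cite[5.2.1, 5.2.3]{Lu}. They therefore induce
isomorphisms of $\cO$-modules $(\cK/\cL)_\gamma\cong(\cK/\cL)_{s_i\gamma}$. Tensoring with $\kk$ and with
$\kk(t)$ gives the two assertions.
\end{proof}

\subsection{Degrees of the relations}

\begin{prop}\label{prop:support}
The ideal $J$ is generated by the $\rho_{ij}$ and by elements with degrees in $\N\delta$.
\end{prop}

\begin{proof}
We use the following fact on surjections of connected graded braided Hopf algebras \cite[\S6.3]{HS}. If
$Z\subseteq S$ is the subalgebra of right coinvariants of $S\to D$, then $S$ is a free left $Z$-module and
$D=S/Z^+S$. In particular $\cH_Z=\cH_S/\cH_D$.

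By Lemma \ref{lem:sym}, the degrees of $Z$ form a $W$-stable subset of $Q_+$. If $\gamma$ is one of them, of
minimal height in its orbit, then $(\gamma,\alpha_i)\le0$ for all $i$. As $(\gamma,\delta)=0$ and the coefficients
of $\delta$ are positive, all these are equalities. So $\gamma\in\Z\delta$, and its orbit is $\{\gamma\}$. Thus $Z^+$
is concentrated in degrees in $\N\delta$.
\end{proof}

\begin{cor}\label{cor:gap}
If $\gamma=n\delta$ with $n\in\N$, or $\gamma=N_\beta\beta$ with $\beta\in\re$, then $\Rel(J)_{\gamma+\alpha_i}=0$ for
all $i\in\I$.
\end{cor}

\begin{proof}
We check that $\gamma+\alpha_i$ is neither a Serre degree nor a multiple of $\delta$. If it equals
$\deg\rho_{jk}$, then $\gamma$ is either the real root $s_j(\alpha_k)$ or $(1-a_{jk})\alpha_j$. The first is impossible
because $N_\beta>1$. The second forces $N_j=1-a_{jk}$, against \eqref{eq:adm}. If $\gamma+\alpha_i\in\Z\delta$, then
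$\gamma=N_\beta\beta$ and $N_\beta^2(\beta,\beta)=(\alpha_i,\alpha_i)$. This is impossible, since $N_\beta\ge3$ and the ratio
of the squared lengths of two real roots is at most $4$.
\end{proof}

\section{Relations of imaginary degree}\label{sec:imag}

Fix $M\in\N$. We compute $\Rel(J)_{M\delta}$. In Subsection \ref{ss:ext} its dual is related to extensions of
the quantum loop algebra. The Jacobi identity in such an extension leads to a linear system, which we solve
first. In Subsection \ref{ss:exist} we show that the solutions of the system do come from extensions.

\subsection{A linear system}

Consider the families of scalars $(c_i)_{i\in\I_0}$ such that $c_i=0$ for $i\notin\I(M)$, and
\begin{equation}\label{eq:system}
c_iB_{ij}(n)=c_jB_{ij}(n-M)\qquad(i,j\in\I_0,\ n\in\Z,\ e_j\mid n,\ e_i\mid M-n).
\end{equation}
Note that $B_{ii}(e_i)\ne0$. Indeed $q_{ii}^2\ne1$, and in type $A_{2r}^{(2)}$ we have $N>3$ by \eqref{eq:adm}.

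\begin{lemma}\label{lem:system}
There is a nonzero solution if and only if $N^*\mid M$. Every nonzero solution has $c_p\ne0$.
\end{lemma}

\begin{proof}
The equations are trivial unless $i=j$ or $i,j$ are adjacent. Consider such a pair, other than $(p,p)$ in type
$A_{2r}^{(2)}$, and put $w=v^{(\alpha_i,\alpha_j)}$. Then $w^2=q_{ii}^{a_{ij}}\ne1$. If $e_{ij}\mid M$, the independence of
the characters $m\mapsto w^{\pm m}$ shows that the equations for $(i,j)$ amount to
\begin{equation}\label{eq:edge}
c_i=c_j\,w^{M/e_{ij}}=c_j\,w^{-M/e_{ij}} .
\end{equation}

Suppose $e\nmid M$. There are adjacent vertices with $e_i=1$ and $e_j=e$. Then $c_j=0$, and \eqref{eq:system} with
$n=e$ gives $c_i=0$. The vertices with $e_i=1$ form a connected subdiagram, so all $c_i$ vanish by \eqref{eq:edge}.

Suppose $e\mid M$. By \eqref{eq:edge}, all entries of a nonzero solution are nonzero. As the diagram on $\I_0$ is a
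tree, such a solution exists if and only if $w^{2M/e_{ij}}=1$ on every edge and every function $B_{ii}$ is
$M$-periodic. Outside type $A_{2r}^{(2)}$, the periodicity of $B_{pp}$ means $q^M=1$. This implies the other
conditions, because $e_{ij}$ divides $(\alpha_i,\alpha_j)$ and $e_i$ divides $d_i$.

In type $A_{2r}^{(2)}$ we have $B_{pp}(n)=q^{2n}-q^{-2n}-(-q)^n+(-q)^{-n}$. Since $q^2\ne1$, the character
$n\mapsto(-q)^n$ occurs here with coefficient $-1$ or $-2$. So periodicity means $(-q)^M=1$. The other conditions
all read $q^{2M}=1$, and follow.
\end{proof}

\subsection{Extensions of the quantum loop algebra}\label{ss:ext}

Let $\oQ=Q/\Z\delta$ and $\oU=U/(C-1)$. This $Q$-graded algebra contains $D$. By Lemma \ref{lem:triang},
\begin{equation}\label{eq:loop}
\oU\cong U^<\ot\oU^0\ot U^>,\qquad \oU^0=\kk[\oQ][h_{i,n}:n\ne0,\ i\in\I(n)],
\end{equation}
where $\oU^0$ is a commutative polynomial ring over $\kk[\oQ]$. Let $\eps$ be the counit: it vanishes in nonzero
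degrees, and $\eps(K_\mu)=1$. Put $\Psi_{i,m}=K_i\psi^+_{i,m}-K_i^{-1}\psi^-_{i,m}$. For $m\ne0$,
\begin{equation}\label{eq:Psi}
\Psi_{i,m}=K_i^{\pm1}\bigl(h_{i,m}+\text{products of at least two }h\text{'s}\bigr).
\end{equation}

\begin{definition}
An \emph{extension} is a $Q$-graded algebra $\hU$ with a graded surjection onto $\oU$, whose kernel is spanned by a
nonzero element $z$ of degree $M\delta$, such that $uz=zu=\eps(u)z$ for all $u\in\hU$ and the $K_\mu$ commute with
$\hU_{M\delta}$.
\end{definition}

Homogeneous elements of $\oU$ of degree other than $M\delta$ have unique homogeneous lifts, which we denote by the same
symbols. In particular $x_i\mapsto E_i$ defines a homomorphism $T(V)\to\hU$. It sends $\rho\in J$ to $f(\rho)z$, where
$f$ is a linear form on $\Rel(J)_{M\delta}$.

\begin{lemma}\label{lem:lift}
Every nonzero linear form $f$ on $\Rel(J)_{M\delta}$ arises from an extension.
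\end{lemma}

\begin{proof}
Extend $f$ to a linear form on $T(V)$ that is supported in degree $M\delta$ and vanishes on $VJ+JV$. Let
$\cT=T^-\ot\kk[\oQ]\ot T(V)$ be the algebra on the generators $F_i$, $K_\mu$, $E_i$ with no Serre relations; $T^-$ is free
on the $F_i$. Then $\oU=\cT/\cJ$, where $\cJ$ is the sum of the ideals $J^-\kk[\oQ]T(V)$ and $T^-\kk[\oQ]J$, and $J^-$ is the
kernel of $T^-\to U$. Define
\[ \phi(yK_\mu x)=\eps(y)f(x),\qquad y\in T^-,\ x\in T(V). \]
We claim that $\phi(gu)=\phi(ug)=\eps(g)\phi(u)$ for all $u\in\cJ$ and every generator $g$. Given this,
$\cJ\cap\ker\phi$ is a graded ideal, and $\hU=\cT/(\cJ\cap\ker\phi)$ is the required extension.

The claim is clear for $g=K_\mu$, which commutes with $\cT_{M\delta}$. It is also clear on the first of the two ideals,
where $\phi$ vanishes. Let $u=yK_\mu\rho$ with $\rho\in J$ homogeneous. Then $\phi(F_iu)=\phi(uE_i)=0$. As
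$[E_i,y]\in T^-\kk[\oQ]$,
\[ \phi(E_iu)=\phi(yE_iK_\mu\rho)+\eps([E_i,y])f(\rho)=0 . \]
Finally, $\phi(uF_i)=\eps(y)\,\phi([\rho,F_i])$, which is zero unless $\deg\rho=M\delta+\alpha_i$. In that case
$\rho\in VJ+JV$, by Corollary \ref{cor:gap}. For $\rho'\in J$,
\[ [E_j\rho',F_i]=[E_j,F_i]\rho'+E_j[\rho',F_i]. \]
The first term is killed by $\phi$ because $\eps(K_i-K_i^{-1})=0$. The second lies in $\kk[\oQ]VJ$ by \eqref{eq:comm}, so it
is killed as well. The elements $\rho'E_j$ are treated in the same way.
\end{proof}

From now on, $x_\beta$ and $h_{i,n}$ ($n\in\N$) also denote arbitrary homogeneous preimages in $T(V)$ of $E_\beta$ and
$h_{i,n}\in D$. For $M\ge2$, put
\[ \omega_M=[h_{p,1},h_{p,M-1}]\in T(V). \]
This is an ordinary commutator, and it belongs to $J$ by \eqref{eq:hh}.

\begin{prop}\label{prop:upper}
If $N^*\nmid M$, then $\Rel(J)_{M\delta}=0$. If $N^*\mid M$, then $\Rel(J)_{M\delta}$ is spanned by $\omega_M$.
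\end{prop}

\begin{proof}
Let $f\ne0$ be a linear form on $\Rel(J)_{M\delta}$, and let $\hU$ be as in Lemma \ref{lem:lift}. Choose homogeneous lifts of
the $h_{i,M}$. Fix an order of the factors in the monomials of each $\Psi_{i,m}$, and evaluate on the lifts. Relations of
$\oU$ in degrees other than $M\delta$ remain valid in $\hU$. Hence there are scalars $f_i(a)$, $g_{ji}(n)$ with
\begin{align}
[h_{j,n},X^\pm_{i,a}]&=\pm\tfrac1nB_{ij}(n)X^\pm_{i,a+n},\label{eq:e1}\\
[X^+_{i,a},X^-_{j,b}]&=\delta_{ij}\bigl(\Psi_{i,a+b}+\delta_{a+b,M}\,f_i(a)\,z\bigr),\label{eq:e2}\\
[h_{j,n},h_{i,m}]&=\delta_{n+m,M}\,g_{ji}(n)\,z.\label{eq:e3}
\end{align}
Set $g_{ji}(M)=0$. Let $n\ne0$, $e_j\mid n$ and $e_i\mid M-n$. Since $z$ annihilates every $h$ and is fixed by every $K_\mu$,
formula \eqref{eq:Psi} gives $[h_{j,n},\Psi_{i,M-n}]=g_{ji}(n)z$. Take the commutator of $h_{j,n}$ with \eqref{eq:e2} for the pair
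$X^+_{i,a}$, $X^-_{i,M-n-a}$. Using \eqref{eq:e1}, we get
\begin{equation}\label{eq:jacobi}
g_{ji}(n)=\tfrac1nB_{ij}(n)\bigl(f_i(a+n)-f_i(a)\bigr)\qquad(a\in e_i\Z).
\end{equation}
If $e_i\nmid M$, then $e_i\nmid n$ and the right-hand side is to be read as $0$.

For $i\in\I(M)$, take $j=i$ and $n=e_i$. As $B_{ii}(e_i)\ne0$, it follows that $f_i(a)=f_i(0)+c_ia$ for some scalar $c_i$. Put
$c_i=0$ for $i\notin\I(M)$. Then \eqref{eq:jacobi} becomes
\begin{equation}\label{eq:g}
g_{ji}(n)=c_iB_{ij}(n).
\end{equation}
The antisymmetry $g_{ji}(n)=-g_{ij}(M-n)$ gives \eqref{eq:system} for $n\ne0,M$. The cases $n=0,M$ follow from
$g_{ij}(M)=g_{ji}(M)=0$. So $(c_i)$ is a solution of the system.

Suppose that all $c_i$ vanish. After replacing $h_{i,M}$ by $h_{i,M}+f_i(0)z$, the relations \eqref{eq:e1}--\eqref{eq:e3} have no
terms in $z$. The lifts then generate a graded subalgebra $\hU'=\hU^<\hU^0\hU^>$ that maps onto $\oU$. The subalgebras $\hU^<$ and
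$\hU^>$ are zero in degree $M\delta$, so they map isomorphically onto $U^<$ and $U^>$. The subalgebra $\hU^0$ is commutative, so it
maps isomorphically onto the polynomial ring $\oU^0$. By \eqref{eq:loop}, $z\notin\hU'$. But $\hU'$ contains every $E_i$, hence the
image of $J$. Thus $f=0$, a contradiction.

By Lemma \ref{lem:system}, $N^*\mid M$ and $c_p\ne0$. In particular $M\ge2$, and $f(\omega_M)=c_pB_{pp}(1)\ne0$ by \eqref{eq:g}. As
this holds for every $f\ne0$, both assertions follow.
\end{proof}

\subsection{Construction of the extensions}\label{ss:exist}

\begin{prop}\label{prop:lower}
If $N^*\mid M$, then $\omega_M\notin VJ+JV$.
\end{prop}

\begin{proof}
Take a nonzero solution $(c_i)$ of \eqref{eq:system}, and put $f_i(a)=c_ia$ and $g_{ji}(n)=c_iB_{ij}(n)$. Then
$g_{ji}(n)=-g_{ij}(M-n)$, $g_{ji}(M)=0$, and \eqref{eq:jacobi} holds.

Let $\cA$ be the $Q$-graded algebra generated by symbols $X^\pm_{i,a}$, $h_{i,n}$, $z$ and the group $\{K_\mu:\mu\in\oQ\}$. Its
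relations are \eqref{eq:e1}--\eqref{eq:e3} and, for each generator $u$,
\[ K_\mu u=v^{(\mu,\deg u)}uK_\mu,\qquad uz=zu=\eps(u)z, \]
where $\deg z=M\delta$ and $\eps(z)=0$. Let $\cF^>$ and $\cF^<$ be the free algebras on the $X^+_{i,a}$ and on the $X^-_{i,a}$. Identify
$\oU^0$, as a vector space, with the span of the ordered words in the $h_{i,n}$ followed by one $K_\mu$.

\smallskip
\textsc{Step I:} $\cA=(\cF^<\ot\oU^0\ot\cF^>)\oplus\kk z$.

We apply the diamond lemma \cite{Be}, reading the relations as rules that bring a word to this form. Compare words first by the number
of letters $X$, then by length, and then, among rearrangements of the same letters, by the number of inversions. Every rule
decreases words in this order. The ambiguities containing $z$ are resolvable because $\eps$ respects all the relations. Those
containing some $K_\mu$ are resolvable because the relations are homogeneous and $(\mu,\delta)=0$.

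The remaining ambiguities have the shapes $hhh$, $X^+hh$, $hhX^-$ and $X^+hX^-$, and resolving them amounts to the Jacobi identity
for the three letters. For the first three shapes it holds because $z$ is central and the operators defined by \eqref{eq:e1}
commute with each other. Consider $X^+_{i,a}$, $h_{j,n}$, $X^-_{k,b}$. All the terms vanish if $k\ne i$. If $k=i$, the terms
$\Psi_{i,a+b+n}$ cancel and only multiples of $z$ remain. These occur only when $a+b+n=M$, and then the identity is \eqref{eq:jacobi}.

\smallskip
\textsc{Step II:} construction of $\hU$.

There is a surjection $\pi:\cA\to\oU$ with $\pi(z)=0$. Let $\cR^>$ and $\cR^<$ be the kernels of $\cF^>\to U^>$ and $\cF^<\to U^<$. By
\eqref{eq:loop},
\[ \ker\pi=\bigl(\cR^<\oU^0\cF^>+\cF^<\oU^0\cR^>\bigr)\oplus\kk z . \]
We show that $\cF^<\oU^0\cR^>=\cA\cR^>$ is a two-sided ideal. Let $0\ne\rho\in\cR^>$ be homogeneous. The $X^+_{i,a}$ are nonzero in
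$\oU$ and have distinct degrees, so the words in $\rho$ have at least two letters. Hence the degree of $[\rho,X^-_{i,a}]$ is not in
$\Z\delta$, and its normal form has no term in $z$. This commutator thus lies in $\oU^0\cF^>\cap\ker\pi=\oU^0\cR^>$. Likewise
$[\rho,h_{i,n}]\in\cF^>\cap\ker\pi=\cR^>$. The other generators are immediate, so $\cR^>\cA\subseteq\cA\cR^>$.

By the symmetric argument, $\cR^<\oU^0\cF^>=\cR^<\cA$ is an ideal. The quotient $\hU$ of $\cA$ by the sum of these two ideals is an
extension. The homomorphism $T(V)\to\hU$ kills $VJ+JV$, and it sends $\omega_M$ to $c_pB_{pp}(1)z\ne0$.
\end{proof}

When $a_{ij}=0$, the elements $\rho_{ij}$ and $\rho_{ji}$ are proportional. In the next two theorems we count them as one.

\begin{theorem}\label{thm:D}
Let $q$ be admissible. The $\rho_{ij}$, $i\ne j$, and the $\omega_M$, $M\in N^*\N$, form a minimal set of defining relations of $D$.
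\end{theorem}

\begin{proof}
They generate $J$ by Propositions \ref{prop:support} and \ref{prop:upper}, and their degrees are distinct. No $\omega_M$ is redundant,
by Proposition \ref{prop:lower}. Distinct Serre degrees are incomparable. A Serre degree has a coefficient equal to $1$, so it does not
dominate $M\delta$ for $M\ge2$. Hence no $\rho_{ij}$ is redundant.
\end{proof}

\begin{remark}\label{rem:BK}
It is stated without proof in \cite[Remark 1.9]{BK} that the specialization studied there is defined by the Chevalley and quantum
Serre relations. By Theorem \ref{thm:D} this is not so: the imaginary root vectors do not commute in $S$.

The phenomenon can be checked by hand just below the admissible range. Take type $A_1^{(1)}$ and $v$ of order $3$, so that the Serre
elements are $[x_1^3,x_0]$ and $[x_0^3,x_1]$. In degree $3\delta$ their ideal is spanned by the six elements
$x_0^a[x_1^3,x_0]x_0^{2-a}$ and $x_1^a[x_0^3,x_1]x_1^{2-a}$, $0\le a\le2$. The sum of these is $[x_1^3,x_0^3]+[x_0^3,x_1^3]=0$. So
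$\dim S_{3\delta}\ge20-5=15$, while $\dim D_{3\delta}=14$ by \eqref{eq:generic}.
\end{remark}

\section{Presentation by generators and relations}\label{sec:main}

We combine Theorems \ref{thm:pbw} and \ref{thm:D}, and then write out the result in type $A_r^{(1)}$.

\subsection{Presentation for an arbitrary affine matrix}

\begin{theorem}\label{thm:main}
Let $A$ be a Cartan matrix of affine type and $V$ the braided vector space with matrix $q_{ij}=v^{(\alpha_i,\alpha_j)}$, where $q=v^2$ is an
admissible root of unity. Then $\bB(V)$ is presented by the generators $x_i$, $i\in\I$, and the relations
\begin{align}
(\ad_cx_i)^{1-a_{ij}}x_j&=0, && i\ne j;\label{R1}\\
x_\beta^{N_\beta}&=0, && \beta\in\re;\label{R2}\\
\sum_{i\in\I(n)}b_i\,h_{i,n}&=0, && n\in\N,\ (b_i)\text{ in a basis of }\ker B(n);\label{R3}\\
[h_{p,1},h_{p,n-1}]&=0, && n\in N^*\N.\label{R4}
\end{align}
This set of relations is minimal. The restricted PBW monomials form a basis of $\bB(V)$.
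\end{theorem}

\begin{proof}
The basis was found in Theorem \ref{thm:pbw}(a). Theorems \ref{thm:pbw}(b) and \ref{thm:D} show that the relations generate $I(V)$.

To prove minimality, let $D'=T(V)/(VJ+JV)$ and $R=\Rel(J)$. Then $R$ is an ideal of $D'$, annihilated on both sides by the augmentation
ideal $D'_+$, and $D'/R=D$. The left-hand sides of \eqref{R2} and \eqref{R3} give lifts to $D'$ of the elements $\zeta\in\cZ$. By Lemma
\ref{lem:central} and Corollary \ref{cor:gap}, for a suitable sign,
\[ \zeta x_i\mp x_i\zeta\in R_{\deg\zeta+\alpha_i}=0 . \]
So each $\zeta$ commutes up to sign with every homogeneous element of $D'$.

Lift the restricted PBW monomials to $D'$. By Theorem \ref{thm:pbw}(b), a basis of $D'$ is formed by a basis of $R$ and the products
$\zeta^{\mathbf m}u$, where $\zeta^{\mathbf m}$ is an ordered monomial in $\cZ$ and $u$ is a restricted monomial. The image of $I(V)$ in $D'$ is
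spanned by $R$ and the $\zeta^{\mathbf m}u$ with $\mathbf m\ne0$. The image of $VI(V)+I(V)V$ is $\sum_\zeta\zeta D'_+$. Since $\zeta R=0$, it is
spanned by the $\zeta^{\mathbf m}u$ with $\mathbf m\ne0$, other than the elements $\zeta$ themselves.

Hence a basis of $R$, together with $\cZ$, is a basis of $\Rel(I(V))$. By Theorem \ref{thm:D}, the relations \eqref{R1} and \eqref{R4} form a
basis of $R$.
\end{proof}

\begin{cor}
For admissible $q$, the algebra $\bB(V)$ is not finitely presented. A minimal presentation has exactly $\dim\ker B(n)$ relations of degree
$n\delta$ if $N^*\nmid n$, and exactly $\dim V$ of them if $N^*\mid n$.
\end{cor}

\begin{proof}
The degrees in \eqref{R1} and \eqref{R2} are not multiples of $\delta$. If $N^*\mid n$, then $\I(n)=\I_0$ and $B(n)=0$. So there are $r$ relations
\eqref{R3} and one relation \eqref{R4} of degree $n\delta$.
\end{proof}

\subsection{Presentation when the type is $A_r^{(1)}$}

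Put $w=v^n$. The matrix $B(n)$ is $w-w^{-1}$ times the tridiagonal $r\times r$ matrix with $w+w^{-1}$ on the diagonal and $-1$ next to it. Thus
$B(n)=0$ if $q^n=1$. If $q^n\ne1=q^{n(r+1)}$, its kernel is spanned by $(w^i-w^{-i})_{1\le i\le r}$. Otherwise it is invertible. The relations of
imaginary degree are therefore
\begin{align*}
h_{1,n}=\dots=h_{r,n}=0,\qquad [h_{1,1},h_{1,n-1}]&=0, && \text{if } q^n=1;\\
\sum_{i=1}^r\bigl(v^{ni}-v^{-ni}\bigr)h_{i,n}&=0, && \text{if } q^n\ne1=q^{n(r+1)} .
\end{align*}
In these three cases the multiplicity of $n\delta$ as a root of $\bB(V)$ is $0$, $r-1$ and $r$, respectively.

\end{document}
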